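\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage[inner=3cm,outer=3cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,mathrsfs,enumerate,hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{assumption}[theorem]{Assumption}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\sA}{\mathscr A}
\newcommand{\sB}{\mathscr B}
\newcommand{\sE}{\mathscr E}
\newcommand{\sF}{\mathscr F}
\newcommand{\sL}{\mathscr L}
\newcommand{\cO}{\mathscr O}
\newcommand{\LL}{\mathsf L}
\newcommand{\PP}{\mathsf P}
\newcommand{\GG}{\mathsf G}
\newcommand{\cP}{\mathcal P}
\newcommand{\cG}{\mathcal G}
\newcommand{\cW}{\mathcal W}
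\newcommand{\mo}{\circledast}
\newcommand{\eps}{\varepsilon}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\title{Superadiabatic projectors with optimal remainders}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine how well a pseudodifferential projector can commute with a semiclassical operator whose operator-valued principal symbol has an isolated band. Selfadjointness is not assumed. From finite smoothness to the Gevrey and quasianalytic classes, the best remainder is governed by the phase space distance $r_*$ at which the band meets the rest of the spectrum. For Gevrey symbols of order $s>1$ and radius $\rho$, the remainder $\cO(e^{-ch^{-1/s}})$ can always be reached if and only if $c<\rho r_*^{1/s}$, whatever the principal symbol. For analytic symbols we obtain an explicit exponential rate, which is attained in an example. The results are applied to Landau levels.
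\end{abstract}

\maketitle

\section{Introduction}

\subsection{Motivation and context}

Let $H^w$ be a semiclassical operator with an operator-valued symbol. Suppose that, at each point of phase space, one part of the spectrum of the principal symbol $H_0$ is separated from the rest. When the symbol is smooth and $H_0$ is selfadjoint, Benedetto, Fermanian Kammerer, Raymond and Vacelet \cite[Theorem 1.2]{BFRV} attach to this band a symbol $\Pi$ such that
\[
\Pi^w\Pi^w=\Pi^w+\cO(h^\infty)\,,\qquad [H^w,\Pi^w]=\cO(h^\infty)\,.
\]
The second remainder limits the accuracy of the reduction to the band. Our purpose is to find its true size.

The answer has a simple interpretation. A Fourier mode of frequency $k$ in the symbol translates phase space by $hk$. It can therefore connect two states of equal energy, one inside the band and one outside, only if $h|k|$ is at least a certain distance $r_*$. We show that all the lower frequencies can be eliminated exactly, with no loss of regularity, and that the threshold $r_*$ cannot be crossed. The proof uses a fixed point instead of an expansion in powers of $h$.

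\subsection{Superadiabatic projectors}

Let $\sA\subset\sB$ be Hilbert spaces, with $\sA$ dense and $\|\cdot\|_\sB\leq\|\cdot\|_\sA$. We set $\sE=\sL(\sB,\sA)$ and $\sF=\sL(\sA,\sB)$. Through the embedding, $\sE$ is a Banach algebra which acts on both sides of $\sF$. We write $a^w$ for the semiclassical Weyl quantization of a symbol $a$ on $\R^{2d}$, and $\mo$ for the Moyal product.

For $k=(y,\eta)$ and $X=(x,\xi)$, let $k\wedge X=\eta\cdot x-y\cdot\xi$ and $e_k(X)=e^{ik\wedge X}$. Frequencies and Fourier multipliers are normalized so that $e_k$ has frequency $k$ and $f(D)e_k=f(k)e_k$. Fix a real even function $\varphi\in C_c^\infty((-1,1)^{2d})$ with $\sum_{k\in\Z^{2d}}\varphi(\cdot-k)=1$.

A \emph{weight} is a concave non-decreasing function $\omega$ on $[0,+\infty)$ with $\omega(0)=0$. It is \emph{sublinear} if $\omega(t)=o(t)$ at infinity. Given a Banach space $E$, we denote by $S_\omega(E)$ the Banach space of bounded continuous functions $a:\R^{2d}\to E$ such that
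\[
\|a\|_\omega=\sum_{k\in\Z^{2d}}e^{\omega(|k|)}\|a_{[k]}\|_\infty<+\infty\,,\qquad a_{[k]}=\varphi(D)(e_{-k}a)\,.
\]
The space $S_0$ is Sj\"ostrand's algebra \cite{Sj94}; for weighted versions, see \cite{Gr}. The weight $N\log(1+t)$ measures $N$ derivatives in $S_0$. The weights $\rho t^{1/s}$, $\rho>0$, describe the Gevrey class $\|\partial^\alpha a\|_\infty\leq C^{1+|\alpha|}\alpha!^s$, and we call $\rho$ the radius.

Consider $H_0:\R^{2d}\to\sF$ and a family of projectors $\Pi_0:\R^{2d}\to\sE$ with $H_0\Pi_0=\Pi_0H_0$ on $\sA$. For $X,Y\in\R^{2d}$, we write $H_\pm=H_0(X\pm Y/2)$, $\Pi_\pm=\Pi_0(X\pm Y/2)$, $\Pi_\pm^\perp=1-\Pi_\pm$, and
\[
\LL_Y(X)K=H_+K-KH_-\,,\qquad \PP_Y(X)K=\Pi_+K\Pi_-^\perp+\Pi_+^\perp K\Pi_-\,.
\]
The Sylvester operator $\LL$ maps $\sE$ to $\sF$. The map $\PP$ is a projector on both spaces, and $\LL\PP=\PP\LL$. We call a set of pairs $(X,Y)$ \emph{non-resonant} if, on this set, $\LL:\PP\sE\to\PP\sF$ is bijective with uniformly bounded inverse.

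\begin{assumption}\label{as}
The symbols $H_0$ and $\Pi_0$ do not depend on $h$, the symbol $H$ may depend on $h$, and the following holds.
\begin{enumerate}[\rm (i)]
\item $H_0\in S_\omega(\sF)$ and $\|H-H_0\|_\omega\to0$ as $h\to0$.
\item $\Pi_0:\R^{2d}\to\sE$ is bounded and uniformly continuous.
\item The set $\R^{2d}\times\{0\}$ is non-resonant.
\end{enumerate}
\end{assumption}

The \emph{resonance distance} is
\[
r_*=\sup\{r\geq0:\ \R^{2d}\times\{|Y|\leq r\}\text{ is non-resonant}\}\,.
\]
We speak of the \emph{selfadjoint case} when each $H(X)$ is symmetric, each $\Pi_0(X)$ is orthogonal, and each $H_0(X)$ is selfadjoint with domain $\sA$, its graph norm being uniformly equivalent to $\|\cdot\|_\sA$.

Let $\sigma_0(X)$ and $\sigma_1(X)$ be the spectra of $H_0(X)$ on the range and on the kernel of $\Pi_0(X)$. In the selfadjoint case, and also for arbitrary matrices, (iii) is the usual gap condition and
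\begin{equation}\label{eq:rstar}
r_*=\sup\Big\{r\geq 0:\ \inf_{|X-X'|\leq r}\mathrm{dist}\big(\sigma_0(X),\sigma_1(X')\big)>0\Big\}\,.
\end{equation}
In general, (iii) follows from a gap between pseudospectra. These facts are proved in Lemma \ref{lem:spectra}. Thus Assumption \ref{as} covers the setting of \cite{BFRV}, where the uniformity of the graph norms is implicit.

Here is our main result.

\begin{theorem}\label{thm:main}
Let Assumption \ref{as} hold with a sublinear weight $\omega$. Then $r_*>0$ and $\Pi_0\in S_\omega(\sE)$. For $h$ small, there exist $\Pi\in S_\omega(\sE)$ and $W\in S_\omega(\sF)$, with $\|\Pi-\Pi_0\|_\omega+\|W\|_\omega\to0$, such that
\begin{equation}\label{eq:exact}
\Pi^w\Pi^w=\Pi^w\qquad\text{and}\qquad[H^w-W^w,\Pi^w]=0\,.
\end{equation}
For every $r\in(0,r_*)$, the symbol $W$ has no frequency in $\{|k|\leq r/h\}$ when $h$ is small, and
\begin{equation}\label{eq:main}
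[H^w,\Pi^w]=o\big(e^{-\omega(r/h)}\big)\,.
\end{equation}
This holds for the symbol in $S_0(\sF)$, and for the operator from $L^2(\R^d,\sA)$ to $L^2(\R^d,\sB)$. Any other symbol $\Pi'$ with $\|\Pi'-\Pi_0\|_\omega\to0$ which defines a projector and satisfies \eqref{eq:main} obeys $\|\Pi'-\Pi\|_0=o(e^{-\omega(r/h)})$. In the selfadjoint case, $\Pi^w$ is an orthogonal projector.
\end{theorem}

The next theorem says that \eqref{eq:main} cannot be improved for any principal symbol with $r_*<+\infty$.

\begin{theorem}\label{thm:opt}
Let $\omega$, $H_0$ and $\Pi_0$ be as in Theorem \ref{thm:main}, with $r_*<+\infty$. Let $\beta(h)>0$ satisfy $\beta(h)=o(e^{-\omega(r/h)})$ for every $r<r_*$. Then there exists $H$, with $\|H-H_0\|_\omega\to0$, such that
\[
\|[H^w,\Pi^w]\|/\beta(h)\longrightarrow+\infty
\]
for every family $\Pi$ which is bounded in $S_\omega(\sE)$ and tends to $\Pi_0$ in $S_0(\sE)$. If $H_0$ and $\Pi_0$ are as in the selfadjoint case, $H$ can be chosen symmetric.
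\end{theorem}

With $N$ derivatives, the optimal remainder is therefore $o(h^N)$. With $\omega(t)=\rho t^{1/s}$ and $s>1$, one may take $\beta(h)=e^{-\omega(r_*/h)}$. Hence, within this class, the remainder $\cO(e^{-ch^{-1/s}})$ can be achieved for all $H$ with principal symbol $H_0$ if and only if
\[
c<\rho\,r_*^{1/s}\,.
\]

For analytic symbols, complex resonances also matter. Let $T_\theta=\{X\in\C^{2d}:|\mathrm{Im}\,X|<\theta\}$, and suppose that Assumption \ref{as} holds with the weight $\theta t$ for every $\theta<\rho$. Then $H_0$ is holomorphic in $T_\rho$. For $t<r_*$, let $\kappa(t)$ be the supremum of the $\theta<\rho$ such that $\Pi_0$ has a bounded holomorphic extension to $T_\theta$ and $T_\theta\times\{Y\in\R^{2d}:|Y|\leq t\}$ is non-resonant. We set
\[
\Sigma=\int_0^{r_*}\kappa(t)\,\mathrm dt\,.
\]

\begin{theorem}\label{thm:analytic}
Under these assumptions, $\kappa>0$ on $[0,r_*)$. For every $\Sigma'<\Sigma$, there exists a symbol $\Pi$, which is holomorphic and tends to $\Pi_0$ uniformly in some tube $T_\theta$, such that
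\[
\Pi^w\Pi^w=\Pi^w\qquad\text{and}\qquad[H^w,\Pi^w]=\cO(e^{-\Sigma'/h})\,.
\]
In the selfadjoint case, $\Pi^w$ is an orthogonal projector.
\end{theorem}

We do not prove that $\Sigma$ is the best exponent for each analytic $H_0$. It is the best one in example (b) below. Both examples also show that the exponents cannot in general be improved by using projectors that are not pseudodifferential.

\begin{proposition}\label{prop:examples}
Let $d=1$, $\sA=\sB=\C^2$, and let $\omega$ be any weight. There are symbols satisfying Assumption \ref{as} for which the following bounds hold for all bounded operators $Q$ with $\|Q-\Pi_0^w\|\leq\frac14$.
\begin{enumerate}[\rm (a)]
\item Given $\eps_h\to0^+$, a selfadjoint example with $\|[H^w,Q]\|\geq\frac12\eps_he^{-\omega(r_*/h)}$.
\item An example independent of $h$ with $\|[H^w,Q]\|\geq c|\log h|^{-2}e^{-\omega(r_*/h)}$ along a sequence $h\to0$. If $\omega(t)=\rho t$, this example has $\Sigma=\rho r_*$.
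\end{enumerate}
\end{proposition}

Let us place these results in the literature. Projectors commuting modulo $\cO(h^\infty)$ go back to \cite{HS,Sj93,EW}; see also \cite{NS,PST}. Selfadjointness plays little role in these formal constructions, so the main novelty here is the remainder. Exponential estimates are known for Hamiltonians that are analytic or Gevrey functions of time \cite{Ne,Ju}, with precise rates in the analytic case \cite{JKP,Ma,BT}. Our exponent $\Sigma$ is modelled on the one found by Martinez \cite{Ma} for transition probabilities. Exponentially accurate projectors are also known for Schr\"odinger and Klein--Gordon systems with analytic potentials \cite{MS,NS}, where they come from a resummation of the formal series. For symbols that are Gevrey in both $x$ and $\xi$, the terms of the Moyal expansion grow like $j!^{2s-1}$ (see \cite{HLSZ}), so that truncation leads to errors $e^{-ch^{-1/(2s-1)}}$. We are not aware of an earlier result giving the exponent $1/s$ for projectors in this setting, the sharp constant, or Theorem \ref{thm:opt}.

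Two ideas are borrowed from KAM theory. The symbol $W$ is a counterterm in the spirit of Moser \cite{Mo}, and the exact elimination of the modes that are far from resonance appears in the work of Koch \cite{Ko}.

\subsection{Towards spectral theory}

Since $\Pi^w$ is a true projector, the factorization of \cite[Theorem 1.5]{BFRV} becomes exact. It holds in any rank.

\begin{corollary}\label{cor:spec}
In the setting of Theorem \ref{thm:main}, let $r<r_*$.
\begin{enumerate}[\rm (i)]
\item Assume that $\Pi_0=J_0L_0$ and $L_0J_0=1$, where $J_0\in S_\omega(\sL(\mathscr K,\sA))$ and $L_0\in S_\omega(\sL(\sB,\mathscr K))$ for some Hilbert space $\mathscr K$. Then there are symbols $J\to J_0$ and $L\to L_0$ in these classes such that, with $M^w=L^wH^wJ^w$,
\[
L^wJ^w=1\,,\qquad J^wL^w=\Pi^w\,,\qquad H^wJ^w=J^wM^w+o(e^{-\omega(r/h)})\,.
\]
In the selfadjoint case, $L=J^*$ if $L_0=J_0^*$.
\item In the selfadjoint case, assume that $H^w$ is selfadjoint with domain $L^2(\R^d,\sA)$. Then the spectra of $H^w$ and of $\Pi^wH^w\Pi^w+(1-\Pi^w)H^w(1-\Pi^w)$ are at Hausdorff distance $o(e^{-\omega(r/h)})$, and $\|[e^{-itH^w},\Pi^w]\|\leq|t|\,o(e^{-\omega(r/h)})$.
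\end{enumerate}
\end{corollary}

\subsection{Application to Landau levels}

On $L^2(\R^2)$, consider
\[
\sL_h=(-ih\nabla-\mathbf A)^2+hV(q)\,,\qquad\mathbf A(q)=(0,q_1)\,.
\]
Let $P_n$ be the spectral projector of $(-ih\nabla-\mathbf A)^2$ on the Landau level $(2n-1)h$. The potential may be complex, and large enough for the Landau bands to overlap. We set
\[
r_V=\sup\Big\{r:\ \sup_{|q-q'|\leq r}|V(q)-V(q')|<2\Big\}\,.
\]

\begin{theorem}\label{thm:landau}
Let $V\in S_\omega(\C)$ with $\omega$ sublinear, and let $n\geq1$. There are projectors $P_{n,h}$ with $\|P_{n,h}-P_n\|\to0$ such that, for all $r<r_V$,
\[
\|[\sL_h,P_{n,h}]\psi\|\leq o(e^{-\omega(r/h)})\big(\|\sL_h\psi\|+h\|\psi\|\big)\,,\qquad\psi\in\mathrm{Dom}(\sL_h)\,.
\]
If $V$ is real, then $\|[e^{-it\sL_h/h},P_n]\|\to0$ uniformly for $|t|\leq e^{\omega(r/h)}$.
\end{theorem}

\subsection{Overview of the article}

Section \ref{sec:proj} contains the symbolic calculus and the proofs of Theorems \ref{thm:main} and \ref{thm:analytic}. The lower bounds are established in Section \ref{sec:opt}. Corollary \ref{cor:spec} and Theorem \ref{thm:landau} are proved in Section \ref{sec:app}. Appendix \ref{app} gathers the pointwise facts about the Sylvester equation.

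\section{Superadiabatic projectors}\label{sec:proj}

\subsection{Symbolic calculus}

We take $0<h\leq1$ and write $B_R=\{|k|\leq R\}$. A function is \emph{band-limited} if it is bounded and its frequencies lie in some $B_R$. It then satisfies Bernstein's inequality $\|\partial^\alpha b\|_\infty\leq(CR)^{|\alpha|}\|b\|_\infty$.

Weights are subadditive, and $\varphi(D)$ is bounded on $L^\infty$. By counting the non-zero terms in the norm, we see that, if $b$ has its frequencies in $B_R$ with $R\geq1$,
\begin{equation}\label{eq:atom}
\|e_kb\|_\omega\leq CR^{2d}e^{\omega(R)}e^{\omega(|k|)}\|b\|_\infty\,,\qquad k\in\R^{2d}\,.
\end{equation}
Here and in the next lemma, $C$ depends on $\omega$ only through an upper bound on $\omega(1)$. It follows that $a=\sum_ke_ka_{[k]}$ converges in $S_\omega$, so band-limited functions are dense. Translations are isometries of $S_\omega$, and by density they act continuously.

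\begin{lemma}\label{lem:calculus}
We have $\|a\mo b\|_\omega\leq C\|a\|_\omega\|b\|_\omega$, and the same bound holds for pointwise products. Moreover,
\begin{equation}\label{eq:CV}
C^{-1}\sup_k\|a_{[k]}\|_\infty\leq\|a^w\|\leq C\|a\|_0\,.
\end{equation}
\end{lemma}

\begin{proof}
Suppose that $a$ and $b$ have their frequencies in $B_R$. The $j$-th term of the Moyal series is bounded by $(ChR^2)^j\|a\|_\infty\|b\|_\infty/j!$. The series converges to $a\mo b$, whose frequencies lie in $B_{2R}$, and
\begin{equation}\label{eq:band}
\|a\mo b-ab\|_\infty\leq C_Rh\|a\|_\infty\|b\|_\infty\,.
\end{equation}
The Weyl relation $e_k\mo e_l=e^{\frac{ih}2k\wedge l}e_{k+l}$ gives
\begin{equation}\label{eq:weyl}
(e_ka)\mo(e_lb)=e^{\frac{ih}2k\wedge l}e_{k+l}\Big(a(\cdot+\tfrac{hl}2)\mo b(\cdot-\tfrac{hk}2)\Big)\,.
\end{equation}
We apply these formulas to the pieces $a_{[k]}$ and $b_{[l]}$, use \eqref{eq:atom} and sum. This proves the product estimate. Pointwise products correspond to $h=0$.

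By \eqref{eq:weyl}, $e_ka=e_{k/2}\mo a\mo e_{k/2}$. As $e_{k/2}^w$ is unitary, $\|(e_ka)^w\|=\|a^w\|$. The upper bound in \eqref{eq:CV} follows from the Calder\'on--Vaillancourt theorem applied to each $a_{[k]}$. Testing on coherent states gives $\|e^{-h|D|^2/4}(e_{-k}a)\|_\infty\leq\|a^w\|$. The lower bound follows, since $\varphi(D)e^{h|D|^2/4}$ is uniformly bounded on $L^\infty$.
\end{proof}

The next lemma replaces the asymptotic expansion of the Moyal product. Its point is the uniformity in $k$.

\begin{lemma}\label{lem:freeze}
Let $a,c\in S_\omega$ be independent of $h$, and let $R\geq1$. As $h\to0$,
\[
\big\|a\mo(e_kb)\mo c-e_k\,a(\cdot+\tfrac{hk}2)\,b\,c(\cdot-\tfrac{hk}2)\big\|_{\omega'}\leq o(1)\,e^{\omega'(|k|)}\|b\|_\infty\,,
\]
uniformly in $k\in\R^{2d}$, in the weights $\omega'\leq\omega$, and in $b$ with frequencies in $B_R$. In particular, $\|a\mo c-ac\|_\omega\to0$.
\end{lemma}

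\begin{proof}
Both terms are bounded by $C_R\|a\|_\omega\|c\|_\omega e^{\omega'(|k|)}\|b\|_\infty$. By density, we may assume that $a$ and $c$ are band-limited. By \eqref{eq:weyl}, the first term equals $e_k\big(a(\cdot+\frac{hk}2)\mo b\mo c(\cdot-\frac{hk}2)\big)$, and we conclude with \eqref{eq:band} and \eqref{eq:atom}.
\end{proof}

We also need a theorem of Wiener--L\'evy type. The argument is that of Newman \cite{New}.

\begin{lemma}\label{lem:wiener}
Let $\omega$ be sublinear and $a\in S_\omega(E)$. Let $A_n:E^n\to E'$ be $n$-linear maps with $\|A_n\|\leq C\varrho^{-n}$, where $\varrho>\|a\|_\infty$. Then $\sum_nA_n(a,\dots,a)$ converges in $S_\omega(E')$.
\end{lemma}

\begin{proof}
Write $a=a'+\sum_{|k|>R}e_ka_{[k]}$ and $\eps=\sum_{|k|>R}e^{\omega(|k|)}\|a_{[k]}\|_\infty$, so that $\|a'\|_\infty\leq\|a\|_\infty+\eps$. Choose $R$ such that $\|a\|_\infty+2\eps<\varrho$, and set $R'=R+\sqrt{2d}$. Each term in the expansion of $A_n(a,\dots,a)$ has the form $e_{k_1+\dots+k_j}b$, where $b$ has its frequencies in $B_{nR'}$. By \eqref{eq:atom},
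\[
\|A_n(a,\dots,a)\|_\omega\leq C(nR')^{2d}e^{\omega(nR')}\varrho^{-n}(\|a\|_\infty+2\eps)^n\,,\qquad n\geq1\,.
\]
This is summable because $\omega(nR')=o(n)$.
\end{proof}

\subsection{Construction of the projectors}

On a non-resonant set, we define $\GG_Y(X)\in\sL(\sF,\sE)$ as $\PP$ followed by the inverse of $\LL:\PP\sE\to\PP\sF$. Thus
\[
\LL\GG=\PP\,,\qquad\GG\LL=\PP\,,\qquad\GG=\PP\GG=\GG\PP\,.
\]
By Corollary \ref{cor:open}, $r_*>0$ and $\GG$ is bounded and uniformly continuous on $\R^{2d}\times B_r$ for each $r<r_*$.

\subsubsection{Regularity of the pointwise objects}

\begin{lemma}\label{lem:reg}
Let Assumption \ref{as} hold with $\omega$ sublinear. Then $\Pi_0\in S_\omega$, and $Y\mapsto\GG_Y$ is continuous from $\{|Y|<r_*\}$ to $S_\omega$. If $H_0$ has a bounded holomorphic extension to a tube, then $\Pi_0$ has one to a thinner tube.
\end{lemma}

\begin{proof}
All products in this proof are pointwise. The map $\mathcal N(q)=(q^2-q,[H_0,q])$, from $\sE$ to $\sE\times\sF$, vanishes at $\Pi_0$. Its differential there is
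\[
K\mapsto(\Pi_0K\Pi_0-\Pi_0^\perp K\Pi_0^\perp,\ \LL_0K)\,.
\]
It has the left inverse $M(A,F)=(2\Pi_0-1)A+\GG_0F$, which is bounded and uniformly continuous in $X$. By convolution, we find band-limited $\tilde M$ and $\tilde\Pi$ at uniform distance at most $\delta^2$ from $M$ and $\Pi_0$. Write $\Pi_0=\tilde\Pi+\delta K$, so that $\|K\|_\infty\leq\delta$. The identity $\tilde M\mathcal N(\Pi_0)=0$ takes the form
\[
K=a+bK+c(K,K)\,,
\]
where $a=-\delta^{-1}\tilde M\mathcal N(\tilde\Pi)$, $b=1-\tilde M\,\mathrm d\mathcal N(\tilde\Pi)$ and $c(K,K')=-\delta\tilde M(KK',0)$. These three coefficients belong to $S_\omega$ and are $\cO(\delta)$ in the uniform norm. By the analytic implicit function theorem, the unique small solution of this equation is a convergent power series in $(a,b,c)$. For $\delta$ small, Lemma \ref{lem:wiener} gives $K\in S_\omega$. If $H_0$ is holomorphic and bounded in a tube, so are $a,b,c$. They remain small in a thinner tube, to which $K$ then extends.

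It follows that $\LL_Y$ and $\PP_Y$ are continuous functions of $Y$ with values in $S_\omega$. Fix $|Y_0|<r_*$, and take a band-limited $\tilde\GG$ uniformly close to $\GG_{Y_0}$. For $Y$ near $Y_0$, Lemma \ref{lem:stable} gives $\GG_Y=\PP_Y\tilde\GG(1-E_Y)^{-1}$, with $E_Y=\PP_Y-\LL_Y\tilde\GG$ and $\|E_Y\|_\infty\leq\frac12$. By Lemma \ref{lem:wiener}, $1-E_Y$ is invertible in the Banach algebra $S_\omega(\sL(\sF))$, where inversion is continuous.
\end{proof}

\subsubsection{The fixed point}

Assumption \ref{as} for any weight implies the same assumption for the weight $0$. Hence we always have $\GG_Y\in S_0$. The following proposition allows weights that depend on $h$, as required by Theorem \ref{thm:analytic}.

\begin{proposition}\label{prop:core}
Let Assumption \ref{as} hold with a weight $\omega$ such that $\Pi_0\in S_\omega$. Let $0<r<r_*$, and let $\omega_h\leq\omega$ be weights such that
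\begin{equation}\label{eq:tight}
\tau(R)=\sup_{0<h\leq1}\ \sup_{h|k|\leq r}\ \sum_{|m|>R}e^{\omega_h(|k+m|)-\omega_h(|k|)}\|(\GG_{hk})_{[m]}\|_\infty\xrightarrow[R\to+\infty]{}0\,,
\end{equation}
where $k,m\in\Z^{2d}$. Then, for $h$ small, \eqref{eq:exact} has a solution such that $\|\Pi-\Pi_0\|_{\omega_h}+\|W\|_{\omega_h}\to0$, the frequencies of $W$ satisfy $|k|\geq r/h-\sqrt{2d}$, and
\[
\|[H,\Pi]_\mo\|_0=o(e^{-\omega_h(r/h)})\,.
\]
In the selfadjoint case, $\Pi^w$ is orthogonal.
\end{proposition}

\begin{proof}
Norms and remainders are taken in $S_{\omega_h}$. Functions of a symbol are defined by power series for $\mo$.

\emph{Step 1: a first projector.} By Lemma \ref{lem:freeze}, $\Delta=\Pi_0\mo\Pi_0-\Pi_0$ is $o(1)$. As in \cite{NS}, we set
\[
p=\Pi_0+(\Pi_0-\tfrac12)\mo\big((1+4\Delta)^{-1/2}-1\big)=\Pi_0+o(1)\,.
\]
Since the Moyal square of $2\Pi_0-1$ is $1+4\Delta$, we have $p\mo p=p$. The map
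\[
\cP F=p\mo F\mo(1-p)+(1-p)\mo F\mo p=[[F,p]_\mo,p]_\mo
\]
is a uniformly bounded projector. Its kernel consists of the symbols commuting with $p$, and $\cP H=o(1)$. If $b$ has its frequencies in a fixed ball, Lemma \ref{lem:freeze} gives
\begin{equation}\label{eq:frozen}
\|[H,e_kb]_\mo-e_k\LL_{hk}b\|+\|\cP(e_kb)-e_k\PP_{hk}b\|\leq o(1)\,e^{\omega_h(|k|)}\|b\|_\infty\,.
\end{equation}
The estimate on $\cP$ holds both with values in $\sE$ and with values in $\sF$.

\emph{Step 2: the linear equation.} For $F\in S_{\omega_h}(\sF)$, we define
\[
\cG F=\sum_{h|k|\leq r}e_k\,\GG_{hk}F_{[k]}\,,\qquad\cW F=\sum_{h|k|>r}e_kF_{[k]}\,.
\]
By \eqref{eq:atom}, $\cW$ is uniformly bounded, and
\begin{equation}\label{eq:tail}
\|\cW F\|_0\leq Ce^{-\omega_h(r/h)}\|F\|_{\omega_h}\,.
\end{equation}
We claim that $\cG:S_{\omega_h}(\sF)\to S_{\omega_h}(\sE)$ is uniformly bounded, and that
\begin{equation}\label{eq:linear}
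\big\|[H,\cG F]_\mo-\cP(F-\cW F)\big\|\leq o(1)\|F\|\,.
\end{equation}
Split $\GG_{hk}=\GG'+\GG''$, with $\GG'=\sum_{|m|\leq R}e_m(\GG_{hk})_{[m]}$, and set $f_k=e^{\omega_h(|k|)}\|F_{[k]}\|_\infty$. By \eqref{eq:atom} and \eqref{eq:tight},
\[
\|e_k\GG'F_{[k]}\|\leq C_Rf_k\,,\qquad\|e_k\GG''F_{[k]}\|\leq C\tau(R)f_k\,.
\]
This proves that $\cG$ is bounded. We apply \eqref{eq:frozen} to $b=\GG'F_{[k]}$. For the other part, we use that $[H,\cdot]_\mo$ and the multiplication by $\LL_{hk}$ are uniformly bounded. As $\LL\GG=\PP$, we get
\[
\big\|[H,e_k\GG_{hk}F_{[k]}]_\mo-e_k\PP_{hk}F_{[k]}\big\|\leq\big(o_R(1)+C\tau(R)\big)f_k\,.
\]
By \eqref{eq:frozen} again, we may replace $e_k\PP_{hk}F_{[k]}$ by $\cP(e_kF_{[k]})$. We sum over $h|k|\leq r$, and let $h\to0$ and then $R\to+\infty$. This gives \eqref{eq:linear}.

\emph{Step 3: the nonlinear equation.} On the closed subspace $\mathrm{Ran}\,\cP$ of $S_{\omega_h}(\sF)$, consider
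\[
\Psi(F)=F+\cP\Big(e^{\cG F}\mo(H-\cW F)\mo e^{-\cG F}\Big)\,.
\]
Expanding the exponentials, we find $\Psi(F)=\cP H+\mathcal RF+\mathcal Q(F)$. The linear part $\mathcal RF=F-\cP([H,\cG F]_\mo+\cW F)$ has norm $o(1)$, by \eqref{eq:linear}. The term $\mathcal Q$ collects the terms of degree at least two. On the unit ball it satisfies, uniformly in $h$,
\[
\|\mathcal Q(F)-\mathcal Q(F')\|\leq C(\|F\|+\|F'\|)\|F-F'\|\,.
\]
For $h$ small, $\Psi$ is thus a $\frac12$-contraction of the closed ball of radius $2\|\cP H\|=o(1)$. Let $F$ be its fixed point, and set
\[
W=\cW F\,,\qquad\Pi=e^{-\cG F}\mo p\mo e^{\cG F}\,.
\]
The equation $\Psi(F)=F$ says that $e^{\cG F}\mo(H-W)\mo e^{-\cG F}$ commutes with $p$. Hence \eqref{eq:exact} holds. The bound on $[H,\Pi]_\mo=[W,\Pi]_\mo$ follows from \eqref{eq:tail}.

\emph{Step 4: the selfadjoint case.} Let $A,A^\dagger\in\sF$ satisfy $(Au,v)=(u,A^\dagger v)$ for $u,v\in\sA$. At a fixed point $X$, set $N=\GG_YA+(\GG_{-Y}A^\dagger)^*\in\sL(\sB)$. The two Sylvester equations give $(Nu,H_+v)=(NH_-u,v)$ for $u,v\in\sA$. Thus $N\sA\subset\sA$ and $H_+N=NH_-$. Since $N=\Pi_+N\Pi_-^\perp+\Pi_+^\perp N\Pi_-$, the operator $N$ maps $\sB$ into $\sA$, and $N\in\sE$ by the closed graph theorem. Therefore $N=\GG_Y\LL_YN=0$.

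If $F$ is symmetric, then $F_{[-k]}=F_{[k]}^\dagger$, because $\varphi$ is real and even. Hence $\cW F$ is symmetric and $(\cG F)^*=-\cG F$. As $p^*=p$, the map $\Psi$ preserves the closed real subspace of symmetric symbols. The fixed point lies in this subspace, so $(e^{\cG F})^w$ is unitary and $\Pi^w$ is orthogonal.
\end{proof}

\subsubsection{Proof of Theorem \ref{thm:main}: existence}

Let $r<r_*$. By Lemma \ref{lem:reg}, $\{\GG_Y:|Y|\leq r\}$ is compact in $S_\omega$. The tails of the series defining $\|\GG_Y\|_\omega$ are therefore uniformly small, and \eqref{eq:tight} holds with $\omega_h=\omega$.

We apply Proposition \ref{prop:core} to a sequence $r_j\uparrow r_*$. Choose $h_j\downarrow0$ such that the $j$-th solution satisfies $\|\Pi-\Pi_0\|_\omega+\|W\|_\omega\leq1/j$ for $h\leq h_j$, and use this solution for $h_{j+1}<h\leq h_j$. Given $r<r_*$, we then have $W_{[k]}=0$ for $|k|\leq r/h+2\sqrt{2d}$ when $h$ is small. Thus $W$ has no frequency in $B_{r/h}$, and $\|W\|_0\leq e^{-\omega(r/h)}\|W\|_\omega$. This gives \eqref{eq:main}. Uniqueness is proved in Section \ref{sec:unique}.

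\subsubsection{Proof of Theorem \ref{thm:analytic}}

If $a$ is holomorphic and bounded in $T_\theta$, then
\begin{equation}\label{eq:PW}
\|a_{[m]}\|_\infty\leq C_\theta\, e^{-\theta|m|}\sup_{T_\theta}\|a\|\,.
\end{equation}
Indeed, for $|\Theta|<\theta$, the $m$-th piece of $a(\cdot+i\Theta)$ is $e^{-m\wedge\Theta}a_{[m]}(\cdot+i\Theta)$, and $\|a_{[m]}\|_\infty\leq C_\theta\|a_{[m]}(\cdot+i\Theta)\|_\infty$ by Bernstein's inequality. It remains to optimize in $\Theta$.

The function $\kappa$ is non-increasing. It is positive by Lemma \ref{lem:reg} and Corollary \ref{cor:open}. Choose $0=t_0<\dots<t_n=r<r_*$ and $\theta_1\geq\dots\geq\theta_n>0$ such that
\[
\theta_j<\kappa(t_j)\,,\qquad\sum_j\theta_j(t_j-t_{j-1})>\Sigma'\,.
\]
Let $\Phi$ be the weight with slope $\theta_j$ on $[t_{j-1},t_j]$ and slope $\theta_n$ after $r$. We set $\omega(t)=\theta_1t$ and $\omega_h(t)=\Phi(ht)/h$, so that $\theta_nt\leq\omega_h(t)\leq\omega(t)$. By \eqref{eq:PW}, $\Pi_0\in S_\omega$.

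Fix $\theta_j'\in(\theta_j,\kappa(t_j))$, and let $t_{j-1}\leq h|k|\leq t_j$. Then $\GG_{hk}$ is holomorphic and uniformly bounded in $T_{\theta'_j}$. By concavity and \eqref{eq:PW},
\[
\omega_h(|k+m|)-\omega_h(|k|)\leq\theta_j|m|\,,\qquad\|(\GG_{hk})_{[m]}\|_\infty\leq Ce^{-\theta_j'|m|}\,.
\]
Hence \eqref{eq:tight} holds, and Proposition \ref{prop:core} gives the remainder $o(e^{-\Phi(r)/h})$, with $\Phi(r)>\Sigma'$. Finally, $\omega_h(t)\geq\theta_nt$ implies that $\Pi\to\Pi_0$ uniformly in $T_{\theta_n}$.

\subsection{Uniqueness}\label{sec:unique}

The uniqueness in Theorem \ref{thm:main} follows from \eqref{eq:tail} and the next estimate.

\begin{proposition}\label{prop:unique}
Let Assumption \ref{as} hold, and let $0<r<r_*$. Let $\Pi$ and $\Pi'$ tend to $\Pi_0$ in $S_0(\sE)$, and set $K=\Pi'-\Pi$. For $h$ small,
\[
\|K\|_0\leq C\big(\|[H,K]_\mo\|_0+\|\cW K\|_0+\|\Pi\mo\Pi-\Pi\|_0+\|\Pi'\mo\Pi'-\Pi'\|_0\big)\,.
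\]
\end{proposition}

\begin{proof}
We use the notation of the proof of Proposition \ref{prop:core} with the weight $0$, except that $\cG$ is defined with some $r'\in(r,r_*)$ in place of $r$. Let $h|k|\leq r$. If $f$ has its frequencies in a fixed ball, the uniform continuity of $Y\mapsto\GG_Y\in S_0$ on $B_{r'}$ gives
\[
\cG(e_kf)=\sum_me_{k+m}\GG_{h(k+m)}f_{[m]}=e_k\GG_{hk}f+o(1)\|f\|_\infty\,.
\]
By approximating $H_0$ with band-limited symbols, we extend this to $f=\LL_{hk}K_{[k]}$, with an error $o(1)\|K_{[k]}\|_\infty$. We now use \eqref{eq:frozen} and $\GG\LL=\PP$, and sum over $k$:
\[
\cG[H,K-\cW K]_\mo=\cP(K-\cW K)+o(1)\|K\|_0\,.
\]
This bounds $\|\cP K\|_0$ by $C\|[H,K]_\mo\|_0+C\|\cW K\|_0+o(1)\|K\|_0$. For the diagonal part, we write
\begin{align*}
K-\cP K&=(2p-1)\mo(p\mo K+K\mo p-K)\,,\\
\Pi'\mo K+K\mo\Pi-K&=(\Pi'\mo\Pi'-\Pi')-(\Pi\mo\Pi-\Pi)\,.
\end{align*}
Since $\Pi$ and $\Pi'$ are $p+o(1)$, the result follows after absorbing the terms $o(1)\|K\|_0$.
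\end{proof}

\begin{remark}
Let $H$ be a smooth admissible symbol as in \cite{BFRV}. The pieces of $H_0$ and of $(H-H_0)/h$ decay faster than any power of $|k|$, uniformly in $h$. Assumption \ref{as} then holds with the sublinear weight $\omega(t)=\sum_j\log(1+t/t_j)$, provided that $t_j\to+\infty$ fast enough. For this weight, $e^{-\omega(r/h)}=\cO(h^\infty)$ and all the derivatives of $\Pi$ are uniformly bounded. By Proposition \ref{prop:unique} and interpolation, $\Pi$ agrees with the symbol of \cite[Theorem 1.2]{BFRV} modulo $\cO(h^\infty)$, together with all derivatives. Thus $\Pi$ is a particular sum of the usual formal series.
\end{remark}

\section{Optimality of the remainders}\label{sec:opt}

\subsection{Proof of Theorem \ref{thm:opt}}

Let $\eps\in(0,1)$. The constants $C$ below do not depend on $\eps$, $h$ or $\Pi$.

\subsubsection{An almost resonant pair}

We claim that there exist $X_0$ and $Y$ with $r_*/2<|Y|<r_*$, an element $V\in\sF$ and a linear form $\lambda$ on $\sF$ such that $\|V\|+\|\lambda\|\leq C$ and, at $(X_0,Y)$,
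\begin{equation}\label{eq:coker}
\|\lambda\circ\LL\|\leq\eps\,,\qquad\lambda(V\Pi_--\Pi_+V)=1\,.
\end{equation}
By Corollary \ref{cor:open}, $\GG$ is unbounded on $\R^{2d}\times\{r_*/2<|Y|<r_*\}$. Choose a point of this set and a unit linear form $\mu$ on $\sE$ for which $\|\mu\circ\GG\|$ is large, and let $\lambda=\mu\circ\GG/\|\mu\circ\GG\|$. Then $\lambda\circ\LL=\mu\circ\PP/\|\mu\circ\GG\|$ is small, and $\lambda\circ\PP=\lambda$. Take $F$ with $\|F\|\leq2$ and $\lambda(F)=1$, and set $V=F\Pi_--\Pi_+F$. Then $V\Pi_--\Pi_+V=\PP F$, which proves the claim.

In the selfadjoint case, we make a different choice. By Lemma \ref{lem:spectra}, after changing $Y$ into $-Y$ if necessary, we can arrange that $\mathrm{dist}(\sigma_0(X_0-Y/2),\sigma_1(X_0+Y/2))<\eps$. With the vectors $u,v$ of \eqref{eq:uv}, we take $V=(\cdot,u)v$ and $\lambda(F)=(Fu,v)$. These satisfy the claim, and moreover $\|V^*\|\leq1$.

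\subsubsection{The perturbation}

Let $k\in\Z^{2d}$ be a nearest point to $Y/h$. We set $B=e_kV$, or $B=e_kV+e_{-k}V^*$ in the selfadjoint case, and
\[
H=H_0+\sqrt\eps\,e^{-\omega(|k|)}B\,,\qquad\text{so that}\quad\|H-H_0\|_\omega\leq C\sqrt\eps\,.
\]
We shall find $h_\eps,C_\eps>0$ such that, for $h\leq h_\eps$ and all $\Pi\in S_\omega(\sE)$,
\begin{equation}\label{eq:lower}
C_\eps\, e^{\omega(|k|)}\|[H^w,\Pi^w]\|\geq1-C\big(\eps+\|\Pi-\Pi_0\|_0+\sqrt\eps\,\|\Pi\|_\omega\big)\,.
\end{equation}

Choose $H_0'$ and $\Pi_0'$ at distance at most $\eps$ from $H_0$ and $\Pi_0$ in $S_\omega$, with frequencies in some $B_R$. Let $R'=R+2\sqrt{2d}$. The shells $\{m:\,||m|-N|\leq R'\}$, for $N=3jR'$ and $1\leq j\leq\lceil1/\eps\rceil$, are disjoint. For one of these finitely many values of $N$, we therefore have
\begin{equation}\label{eq:shell}
\sum_{||m|-N|\leq R'}e^{\omega(|k+m|)}\|\Pi_{[k+m]}\|_\infty\leq\eps\|\Pi\|_\omega\,.
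\end{equation}
We test the commutator with
\[
\Lambda a=\sum_{|m|\leq N}e_m(X_0)\,a_{[k+m]}(X_0)\,.
\]
If the frequencies of $a$ lie in $k+B_{N-\sqrt{2d}}$, then $\Lambda a=(e_{-k}a)(X_0)$. If they lie outside $k+B_{N+\sqrt{2d}}$, then $\Lambda a=0$. By concavity and sublinearity, $\omega(|k|)-\omega(|k|-N)\leq N\omega(|k|)/|k|\to0$. Hence, for $h$ small,
\begin{equation}\label{eq:Lambda}
\|\Lambda a\|\leq\sum_{|m|\leq N}\|a_{[k+m]}\|_\infty\leq\min\big(\|a\|_0,\ 2e^{-\omega(|k|)}\|a\|_\omega,\ C_\eps\|a^w\|\big)\,,
\end{equation}
where the last bound comes from \eqref{eq:CV}.

Consider first $\Lambda[H_0,\Pi]_\mo$. Replacing $H_0$ by $H_0'$ costs at most $C\eps e^{-\omega(|k|)}\|\Pi\|_\omega$. We then expand $\Pi=\sum_me_{k+m}\Pi_{[k+m]}$. The terms with $|m|>N+R'$ do not contribute. By \eqref{eq:shell}, those of the shell contribute at most $C\eps e^{-\omega(|k|)}\|\Pi\|_\omega$. For $|m|<N-R'$, we use Lemma \ref{lem:freeze} and $h(k+m)\to Y$ to get, for $h$ small,
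\[
\big\|\Lambda[H_0',e_{k+m}\Pi_{[k+m]}]_\mo-e_m(X_0)\LL_Y(X_0)\Pi_{[k+m]}(X_0)\big\|\leq C\eps\|\Pi_{[k+m]}\|_\infty\,.
\]
With \eqref{eq:coker} and \eqref{eq:Lambda}, this yields
\begin{equation}\label{eq:first}
|\lambda(\Lambda[H_0,\Pi]_\mo)|\leq C\eps\, e^{-\omega(|k|)}\|\Pi\|_\omega\,.
\end{equation}

Consider next $\Lambda[B,\Pi]_\mo$. Since $\|B\|_0\leq C$, replacing $\Pi$ by $\Pi_0'$ costs at most $C(\eps+\|\Pi-\Pi_0\|_0)$. The term $e_{-k}V^*$ then produces only frequencies in $-k+B_R$, which $\Lambda$ ignores for $h$ small. By \eqref{eq:weyl},
\[
\Lambda[e_kV,\Pi_0']_\mo=V\Pi_0'(X_0-\tfrac{hk}2)-\Pi_0'(X_0+\tfrac{hk}2)V\,.
\]
Thus \eqref{eq:coker} gives, for $h$ small,
\begin{equation}\label{eq:second}
|\lambda(\Lambda[B,\Pi]_\mo)-1|\leq C(\eps+\|\Pi-\Pi_0\|_0)\,.
\end{equation}
Estimate \eqref{eq:lower} follows from \eqref{eq:first}, \eqref{eq:second} and the last bound in \eqref{eq:Lambda}.

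\subsubsection{Conclusion}

Since $h|k|\to|Y|<r_*$, we have $\beta(h)=o(e^{-\omega(|k|)})$ for fixed $\eps$. We decrease $h_\eps$ so that $C_\eps e^{\omega(|k|)}\beta(h)\leq\eps$ for $h\leq h_\eps$. Finally, we let $\eps=\eps(h)$ tend to $0$ so slowly that $h\leq h_{\eps(h)}$. The resulting symbol $H$ tends to $H_0$ in $S_\omega$. For a family $\Pi$ as in the statement, the right-hand side of \eqref{eq:lower} tends to $1$. Hence $\|[H^w,\Pi^w]\|\geq\beta(h)/(2\eps(h))$ for $h$ small, which proves the theorem.

\subsection{Proof of Proposition \ref{prop:examples}}

Let $\lambda_0,\lambda_1$ be bounded continuous functions with $\lambda_0(\xi_0)=\lambda_1(\xi_0+r)=\mu$. For $\eps>0$ and $\nu\in\{0,1\}$, consider
\[
A=\begin{pmatrix}\lambda_0(hD_x)&\nu\eps e^{-irx/h}\\ \eps e^{irx/h}&\lambda_1(hD_x)\end{pmatrix}\,,\qquad E=\begin{pmatrix}1&0\\0&0\end{pmatrix}\,.
\]
Every bounded operator $Q$ satisfies
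\begin{equation}\label{eq:two}
\|[A,Q]\|\geq\eps\,(1-2\|Q-E\|)\,.
\end{equation}
Indeed, for fixed $h$, take a sequence of unit functions $f$ whose semiclassical Fourier transforms concentrate at $\xi_0$. With $u=(f,0)$ and $v=(0,e^{irx/h}f)$, we have $Au=\mu u+\eps v+o(1)$ and $A^*v=\bar\mu v+\eps u+o(1)$. Therefore
\[
([A,Q]u,v)=\eps\big((Qu,u)-(Qv,v)\big)+o(1)\,,
\]
which gives \eqref{eq:two}.

(a) Take $\lambda_0=\sin\xi+\frac12$, $\lambda_1=\sin\xi-\frac12$, $H_0=\mathrm{diag}(\lambda_0,\lambda_1)$ and $\Pi_0=E$. By \eqref{eq:rstar}, $r_*=\pi/3$. We let $H^w=A$, with $\nu=1$, $r=r_*$, $\xi_0=-\pi/6$ and $\eps=\eps_he^{-\omega(r_*/h)}$. Then $\|H-H_0\|_\omega\leq C\eps_h$, and \eqref{eq:two} is the desired bound.

(b) Let $\eps_j=c_0j^{-2}e^{-\omega(2^j)}$ with $c_0>0$ small, let $g(x)=\sum_{j\geq1}\eps_je^{i2^jx}$, and set
\[
H=H_0=\begin{pmatrix}e^{i\xi}&0\\g(x)&-e^{i\xi}\end{pmatrix}\,,\qquad\Pi_0=\begin{pmatrix}1&0\\\frac12e^{-i\xi}g(x)&0\end{pmatrix}\,.
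\]
For $Y=(y,\eta)$, the relevant differences of eigenvalues are $\pm2e^{i\xi}\cos(\eta/2)$. By Lemma \ref{lem:spectra}, $r_*=\pi$. If $\omega(t)=\rho t$, the same lemma gives $\kappa=\rho$ on $[0,\pi)$, so $\Sigma=\rho\pi$.

Let $h=\pi2^{-j}$. For $l\neq j$, we have $|1+e^{ih2^l}|\geq\sqrt2$. We define
\[
K=\sum_{l\neq j}\frac{\eps_l}{1+e^{ih2^l}}\,e^{i2^lx}e^{-ihD_x}\,,\qquad U=\begin{pmatrix}1&0\\K&1\end{pmatrix}\,.
\]
Then $e^{ihD_x}K+Ke^{ihD_x}=g-\eps_je^{i2^jx}$. Hence $U^{-1}H^wU=A$, with $\lambda_0=-\lambda_1=e^{i\xi}$, $r=\pi$, $\nu=0$ and $\eps=\eps_j$. Both $\|K\|$ and $\|\Pi_0^w-E\|$ are at most $2c_0$. For $c_0$ small, $\|Q-\Pi_0^w\|\leq\frac14$ therefore implies $\|U^{-1}QU-E\|\leq\frac13$. By \eqref{eq:two}, $\|[H^w,Q]\|\geq cj^{-2}e^{-\omega(\pi/h)}$.

\section{Applications}\label{sec:app}

\subsection{Reduction to the band: proof of Corollary \ref{cor:spec}}

(i) By Lemma \ref{lem:freeze}, $N=L_0\mo\Pi\mo J_0=1+o(1)$ in $S_\omega$. We set
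\[
J=\Pi\mo J_0\mo N^{-1/2}\,,\qquad L=N^{-1/2}\mo L_0\mo\Pi\,.
\]
Then $L\mo J=1$. The symbol $\Pi-J\mo L$ is an idempotent of norm $o(1)$, so it vanishes. Finally, $H^wJ^w-J^wM^w=[H^w,\Pi^w]J^w$. The statement about adjoints can be read from the formulas.

(ii) The operator $(1-\Pi^w)H^w\Pi^w=[H^w,\Pi^w]\Pi^w$ has norm $o(e^{-\omega(r/h)})$ on $L^2(\R^d,\sB)$, and so has its adjoint. Thus $H^w$ differs from its block diagonal part by a bounded selfadjoint operator of this size. The two assertions follow from the spectral theorem and Duhamel's formula.

\subsection{Landau levels: proof of Theorem \ref{thm:landau}}

We use the guiding centre variables
\[
x=q_2-hD_{q_1}\,,\quad\xi=hD_{q_2}\,,\quad\sqrt h\,y=hD_{q_1}\,,\quad\sqrt h\,\eta=hD_{q_2}-q_1\,.
\]
They satisfy $[x,\xi]=ih$ and $[y,\eta]=i$, and the other commutators vanish. Let $\tilde V(x,\xi)=V(\xi,x)$, which belongs to $S_\omega$ by \eqref{eq:atom}. A metaplectic transformation turns $h^{-1}\sL_h$ into $H^w$, where
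\[
H(x,\xi)=\mathcal H+\mathrm{Op}^w_1\big((y,\eta)\mapsto\tilde V(x+\sqrt h\,y,\xi-\sqrt h\,\eta)\big)\,,\qquad\mathcal H=D_y^2+y^2\,.
\]
We take $\sB=L^2(\R_y)$, $\sA=\mathrm{Dom}(\mathcal H)$ and $H_0=\mathcal H+\tilde V$. For $\Pi_0$, we take the $n$-th eigenprojector of $\mathcal H$, so that $\Pi_0^w$ corresponds to $P_n$.

Let us check Assumption \ref{as}. As in the proof of \eqref{eq:CV}, multiplying a Weyl symbol by a plane wave does not change the norm of its quantization. The Calder\'on--Vaillancourt theorem thus gives $\|(H-\mathcal H)_{[k]}\|_\infty\leq C\|\tilde V_{[k]}\|_\infty$, and so $\|H-H_0\|_\omega\leq C\|\tilde V\|_\omega$. If $\tilde V$ is band-limited, then $\tilde V(x+\sqrt hy,\xi-\sqrt h\eta)-\tilde V(x,\xi)$ and all its derivatives are $\cO(\sqrt h(1+|y|+|\eta|))$. In that case $\|H-H_0\|_\omega=\cO(\sqrt h)$ in $S_\omega(\sF)$. By density, (i) holds in general. Point (ii) is clear.

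If $r<r_V$, there is $\delta>0$ such that $|\tilde V(X)-\tilde V(X')|\leq2-2\delta$ for $|X-X'|\leq r$. Every $z\in\C$ then satisfies
\[
|z-\tilde V(X)-(2n-1)|\geq\delta\qquad\text{or}\qquad|z-\tilde V(X')-(2n-1)|\leq2-\delta\,.
\]
By Lemma \ref{lem:spectra} (a), point (iii) holds and $r_*\geq r_V$. We conclude with Theorem \ref{thm:main} and Corollary \ref{cor:spec} (ii).

\appendix

\section{The Sylvester equation}\label{app}

In this appendix, $X$ ranges over $\R^{2d}$, or over a tube on which $H_0$ and $\Pi_0$ are holomorphic, bounded and uniformly continuous. In the latter case, the relations $\Pi_0^2=\Pi_0$ and $[H_0,\Pi_0]=0$ persist by analytic continuation.

\begin{lemma}\label{lem:stable}
Fix $(X,Y)$. Suppose that $\tilde\GG\in\sL(\sF,\sE)$ satisfies $\|\PP-\LL\tilde\GG\|\leq\frac12$ and $\|\PP-\tilde\GG\LL\|\leq\frac12$. Then $\LL:\PP\sE\to\PP\sF$ is bijective, and
\[
\GG=\PP\tilde\GG\,(1-\PP+\LL\tilde\GG)^{-1}\,.
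\]
\end{lemma}

\begin{proof}
If $K=\PP K$ and $\LL K=0$, then $K=(\PP-\tilde\GG\LL)K$, so $K=0$. Surjectivity and the formula follow from $\LL\PP\tilde\GG=\PP(1-\PP+\LL\tilde\GG)$.
\end{proof}

\begin{corollary}\label{cor:open}
If $\Gamma$ is non-resonant, then so is its $\eps$-neighbourhood for some $\eps>0$. The function $\GG$ is uniformly continuous on $\Gamma$, and holomorphic in $X$ wherever $H_0$ and $\Pi_0$ are. In particular, Assumption \ref{as} implies $r_*>0$. If $r_*<+\infty$, then $\GG$ is unbounded on $\R^{2d}\times\{r_*/2<|Y|<r_*\}$.
\end{corollary}

\begin{proof}
The functions $\LL$ and $\PP$ are uniformly continuous. We apply Lemma \ref{lem:stable}, taking for $\tilde\GG$ the value of $\GG$ at a nearby point of $\Gamma$. If the last assertion failed, $\R^{2d}\times\{|Y|<r_*\}$ would be non-resonant. So would its $\eps$-neighbourhood, contrary to the definition of $r_*$.
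\end{proof}

Let $R_0(X,z)\in\sE$ be $\Pi_0(X)$ followed by the inverse of $H_0(X)-z$ on the range of $\Pi_0(X)$. We define $R_1(X,z)\in\sE$ in the same way with $\Pi_0^\perp(X)$, and we set $\|R_j(X,z)\|=+\infty$ for $z\in\sigma_j(X)$. We write $X_\pm=X\pm Y/2$.

\begin{lemma}\label{lem:spectra}
Let $\Gamma$ be a set of pairs $(X,Y)$, stable under $Y\mapsto-Y$.
\begin{enumerate}[\rm (a)]
\item If $\min(\|R_0(X_-,z)\|_\sE,\|R_1(X_+,z)\|_\sE)$ is bounded on $\Gamma\times\C$, then $\Gamma$ is non-resonant.
\item Assume that $\dim\sB<+\infty$, or that $X$ is real and we are in the selfadjoint case. Then $\Gamma$ is non-resonant if and only if $\inf_\Gamma\mathrm{dist}(\sigma_0(X_-),\sigma_1(X_+))>0$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) We use Rosenblum's formula \cite{Ro}, with a contour of controlled length. The cases $\Pi_0=0$ and $\Pi_0=1$ are trivial. By the Neumann series, $s_0=1/\|R_0(X_-,\cdot)\|$ and $s_1=1/\|R_1(X_+,\cdot)\|$ are $1$-Lipschitz. By assumption, $\max(s_0,s_1)\geq\delta$ for a fixed $\delta>0$. Since $H_0\Pi_0$ is uniformly bounded, the set $\{s_0\leq\delta/4\}$ lies in a fixed disc.

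In a grid of closed squares of diameter $\delta/4$, let $\Omega$ be the union of the squares which meet this set. On $\Omega$ we have $s_0\leq\delta/2$, and hence $s_1\geq\delta$. On $\partial\Omega$ we have $s_0\geq\delta/4$. The length of $\partial\Omega$ is uniformly bounded. The map
\[
\GG^-F=-\frac1{2\pi i}\oint_{\partial\Omega}R_1(X_+,z)\,F\,R_0(X_-,z)\,\mathrm dz
\]
is thus uniformly bounded from $\sF$ to $\sE$. We have
\[
\LL(R_1FR_0)=\Pi_+^\perp FR_0-R_1F\Pi_-\,,\qquad R_1(\LL K)R_0=\Pi_+^\perp KR_0-R_1K\Pi_-\,.
\]
Since $\oint R_1\,\mathrm dz=0$ and $\oint R_0\,\mathrm dz=-2\pi i\,\Pi_-$, the map $\GG^-$ inverts $\LL$ on the block $\Pi_+^\perp(\cdot)\Pi_-$. The other block is inverted by $\frac1{2\pi i}\oint R_0(X_+,z)FR_1(X_-,z)\,\mathrm dz$, on the contour attached to $(X,-Y)$.

(b) The sets $\sigma_0(X)$ are uniformly bounded. A positive lower bound on the distance then implies the hypothesis of (a), by triangularization for matrices and by the spectral theorem in the selfadjoint case.

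Conversely, for matrices, the differences between points of $\sigma_1(X_+)$ and of $\sigma_0(X_-)$ are eigenvalues of $\LL$ on $\PP\sE$. In the selfadjoint case, suppose that $\mathrm{dist}(\sigma_0(X_-),\sigma_1(X_+))<\eps$. There are $\mu\in\R$ and unit vectors $u\in\mathrm{Ran}\,\Pi_-$ and $v\in\sA\cap\ker\Pi_+$ of $\sB$ with $\|(H_--\mu)u\|+\|(H_+-\mu)v\|\leq\eps$. Then $\|u\|_\sA\leq C$ and
\begin{equation}\label{eq:uv}
|((\LL K)u,v)|\leq\eps\|K\|_\sE\,,\qquad K\in\sE\,.
\end{equation}
If $\GG$ exists, the choice $K=\GG((\cdot,u)v)$ shows that $\|\GG\|\geq1/\eps$.
\end{proof}

\end{document}
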